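\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\argmax}{\mathop{\rm arg\,max}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Root Law for Geodesic Forests]{A Short Proof of the Root Law for Geodesic Forests in Last-Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns the point-to-line geodesics of exponential last-passage percolation over a concave substrate. L\'opez and Pimentel showed that all distant points in a given direction of the rarefaction interval share one root, distributed as the location of the maximum of a two-sided random walk. We give a short, self-contained proof. The weights are built from the walk, in such a way that its maximiser is the root of an explicit infinite branch. We need no Busemann limits, no coalescence or straightness of geodesics, and no separate tightness estimate for the root.
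\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a theorem of S. I. L\'opez and L. P. R. Pimentel \cite{LP} on \emph{geodesic forests}. Join each lattice point above a down-right path $\phi$ (the substrate) to $\phi$ by a path of maximal weight. These paths form disjoint trees, rooted at corners of $\phi$. In first-passage percolation, Antunovi\'c and Procaccia \cite{AP} had shown that all trees over a flat substrate are finite, and a conjecture attributed in \cite{LP} to I. Benjamini predicts that a wedge can carry an infinite tree. The main theorem of \cite{LP} confirms this for last-passage percolation with exponential weights. It states that each direction in a certain interval has an asymptotic root, and it gives the law of that root.

The proof in \cite{LP} follows Cator and Pimentel \cite{CaPi2} and rests on three substantial results. The first is the existence of Busemann functions, that is, of limits of differences of passage times. Ferrari and Pimentel \cite{FePi} obtained it from Newman's theory of straightness and coalescence \cite{Ne}. The second is the law of these limits along $\phi$ \cite{CaPi,CaPi2}. The third is that the root stays in a bounded part of $\phi$, which comes from the work of Ferrari, Martin and Pimentel \cite{FeMaPi}. The first two now have softer proofs, by comparison with stationary models \cite{GRS1,Se1}, and this gives the simplest route to the theorem that we know of in the literature. On that route one must still construct the limits, identify their law, and confine the root by a further argument.

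We will use none of the three. We write the random walk of the theorem along the substrate, extend it to a function $h$ by a one-line recursion, and read the weights off $h$. A telescoping sum then shows that the path which starts at the maximiser of the walk, and always moves to the neighbour with larger $h$, is a branch of the forest. The law of large numbers gives its direction. Since trees do not cross, the branches with slopes slightly below and slightly above $a$ bound the roots of all distant points in direction $(1,a)$. Boundedness, convergence and the limit law of the root all follow from this single comparison. Only textbook facts on sums of independent exponential variables are taken for granted. We do not discuss the results of \cite{LP} on flat substrates.

The tools have earlier sources. Our construction of the weights is the Burke property of Bal\'azs, Cator and Sepp\"al\"ainen \cite[Section 4]{BCS}, which builds on Cator and Groeneboom \cite{CaGr}; we include its short proof. The path is a competition interface \cite{FePi} for $-h$, and the duality between such interfaces and geodesics appears in \cite{BCS,FeMaPi,Pi}. Following a Busemann-type function to obtain a geodesic, and finding its direction from the linear growth of that function, is the method of Damron and Hanson \cite{DaHa}; see \cite{GRS2,Se2} for the last-passage version. Squeezing between two nearby stationary models is how \cite{GRS1,Se1} obtain Busemann limits. Our contribution is to start the stationary model on the substrate itself and to apply the squeeze directly to the root, so that the intermediate results are no longer needed.

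\section{Definitions and Results}

\subsection{Exponential Last-Passage Percolation}
We keep the notation of \cite{LP}. Points of $\ZZ^2$ are written $\xx=(x(1),x(2))$, and $|\xx|=|x(1)|+|x(2)|$. Let $\ee_1=(1,0)$, $\ee_2=(0,1)$ and $\dd=(1,1)$. The relations $\xx\leq\yy$ and $\xx<\yy$ mean that the inequality holds in both coordinates. We write $\Exp(r)$ for the exponential law of rate $r$.

The weights $W_\xx$ are i.i.d.\ $\Exp(1)$. For $\uu\leq\xx$, the \emph{last-passage time} $L(\uu,\xx)$ is the largest total weight of a path from $\uu$ to $\xx$ with steps $\ee_1,\ee_2$ (an up-right path), both endpoints included. Almost surely, distinct finite paths have distinct weights.

The \emph{substrate} is a path $\phi=(\phi_z)_{z\in\ZZ}$ with $\phi_0=\0$ and steps $\phi_{z}-\phi_{z-1}\in\{\ee_1,-\ee_2\}$, such that
\begin{equation}\label{slope}
\lim_{z\to\pm\infty}\frac{\phi_z(2)}{\phi_z(1)}=-\lambda_\pm\,,\qquad 0<\lambda_+<\lambda_-<\infty\,.
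\end{equation}
It is fixed throughout; a random substrate independent of the weights is covered by conditioning. A point $\phi_z$ is a \emph{concave corner} if the step into it is $-\ee_2$ and the step out of it is $\ee_1$. Since $\phi_z(1)-\phi_z(2)=z$, the substrate meets each diagonal once, and the \emph{growth region} is
$$\Upsilon:=\{\xx\,:\,\phi_z<\xx\mbox{ for some }z\}=\{\phi_z+k\dd\,:\,z\in\ZZ\,,\ k\geq1\}\,.$$
By \eqref{slope}, for each $\xx$ only finitely many $\yy\in\Upsilon$ satisfy $\yy\leq\xx$.

The \emph{root} $\Phi(\xx)$ of $\xx\in\Upsilon$ is the concave corner $\zz<\xx$ that maximises $L(\zz+\dd,\xx)$. We write $\Phi(\xx)=\phi_{Z(\xx)}$, and denote by $\gamma_\phi(\xx)$ the maximising path from $\Phi(\xx)+\dd$ to $\xx$. These paths make up the \emph{geodesic forest}, and those with root $\zz$ make up the tree $\mathcal T_\zz$. Only the weights in $\Upsilon$ are involved.

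A sequence $(\xx_n)$ in $\Upsilon$ has \emph{direction} $(1,a)$, where $a>0$, if $x_n(1)\to\infty$ and $x_n(2)/x_n(1)\to a$. A corner $\Phi(a)$ is the \emph{asymptotic root} in that direction if every such sequence satisfies $\Phi(\xx_n)=\Phi(a)$ for all large $n$.

\subsection{The law of the root}
Let $(\xi_z)_{z\in\ZZ}$ be i.i.d.\ $\Exp(1)$. For $a>0$ put $\rho_a:=\sqrt a/(1+\sqrt a)$, and define a two-sided walk by $S^a(0)=0$ and
\begin{equation}\label{rw}
S^a(z)-S^a(z-1)=\begin{cases}-\xi_z/(1-\rho_a)&\mbox{ if }\phi_z-\phi_{z-1}=\ee_1\,,\\ \phantom{-}\xi_z/\rho_a&\mbox{ if }\phi_z-\phi_{z-1}=-\ee_2\,.\end{cases}
\end{equation}
This is the walk called $S^{a,\phi}$ in \cite{LP}. The following is Theorem 1 of that paper.

\begin{thm}\label{rootlaw}
Assume \eqref{slope} and let $a\in(\lambda_+^2,\lambda_-^2)$. Almost surely there is an asymptotic root $\Phi(a)=\phi_{Z_\phi(a)}$ in the direction $(1,a)$, and
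$$Z_\phi(a)\stackrel{dist.}{=}R_a:=\argmax_{z\in\ZZ}S^a(z)\,.$$
\end{thm}

As in \cite{LP}, the wedge conjecture is a consequence.

\begin{coro}
If \eqref{slope} holds and $\0$ is a concave corner, then $\mathcal T_\0$ is infinite with positive probability.
\end{coro}

\begin{proof}
Take $a\in(\lambda_+^2,\lambda_-^2)$. We need $\P(R_a=0)>0$. Here $S^a(1)=-\xi_1/(1-\rho_a)$ and $S^a(-1)=-\xi_0/\rho_a$. The suprema of $S^a(z)-S^a(1)$ over $z\geq1$, and of $S^a(z)-S^a(-1)$ over $z\leq-1$, are finite by Lemma \ref{walk} below, and they are independent of $(\xi_0,\xi_1)$. With positive probability $\xi_0$ and $\xi_1$ are so large that $S^a(z)<0$ for all $z\neq0$.
\end{proof}

\section{Proofs}

\subsection{The maximum of the random walk}

\begin{lem}\label{walk}
Let $a\in(\lambda_+^2,\lambda_-^2)$. Almost surely $S^a$ has a unique maximiser $R_a$, and $\phi_{R_a}$ is a concave corner. Moreover, $R_b\to R_a$ in distribution as $b\to a$.
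\end{lem}

\begin{proof}
Use the same $\xi_z$ for all $b$. Apply the strong law of large numbers separately to the horizontal and the vertical steps of $\phi$. Since $\rho_b/(1-\rho_b)=\sqrt b$, we get that a.s.
\begin{equation}\label{drift}
\rho_bS^b(z)=-\phi_z(2)-\sqrt b\,\phi_z(1)+o(|z|)=\frac{\lambda_\pm-\sqrt b}{1+\lambda_\pm}\,z+o(|z|)
\end{equation}
as $z\to\pm\infty$, locally uniformly in $b$. So there is a random finite interval outside of which $S^b<0=S^b(0)$ for all $b$ near $a$. The values $S^a(z)$ are a.s.\ distinct, and each $S^b(z)$ is continuous in $b$. Hence $R_a$ is well defined and, a.s., $R_b=R_a$ for all $b$ close enough to $a$. Finally, the walk rises on steps $-\ee_2$ and falls on steps $\ee_1$, so its maximum is at a concave corner.
\end{proof}

\subsection{Building the weights from the random walk}
Fix any $a>0$ and write $\rho=\rho_a$. Let $(Y_\xx)_{\xx\in\Upsilon}$ be i.i.d.\ $\Exp(1)$ and independent of $S^a$. Define $h:\Upsilon\to\R$ recursively by
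\begin{equation}\label{height}
h(\phi_z+\dd):=S^a(z)\,,\qquad h(\xx+\dd):=\min\{h(\xx+\ee_1),h(\xx+\ee_2)\}-Y_\xx\,,
\end{equation}
for $z\in\ZZ$ and $\xx\in\Upsilon$, and then set
\begin{equation}\label{weights}
W_\xx:=h(\xx)-\max\{h(\xx+\ee_1),h(\xx+\ee_2)\}\,,\qquad\xx\in\Upsilon\,.
\end{equation}
For $\sigma\in(0,1)$ let $\ell_\sigma(s,t):=s/(1-\sigma)+t/\sigma$.

\begin{lem}\label{burke}
The variables \eqref{weights} are i.i.d.\ $\Exp(1)$. Almost surely, for all $\uu\in\Upsilon$,
\begin{equation}\label{lln}
h(\uu)-h(\uu+\yy)=\ell_\rho(\yy)+o(|\yy|)\qquad\mbox{as }|\yy|\to\infty\,,\ \yy\geq\0\,.
\end{equation}
\end{lem}

\begin{proof}
Call $h(\xx)-h(\xx+\ee_i)$ the \emph{drop} across the edge $\{\xx,\xx+\ee_i\}$. Let $D\subset\Upsilon$ be a finite lower set, meaning that $\yy\in D$ whenever $\yy\in\Upsilon$ and $\yy\leq\xx\in D$. Let $\psi_D$ be the down-right path formed by the lowest point of $\Upsilon\setminus D$ on each diagonal. We claim that the $W_\xx$, $\xx\in D$, the horizontal drops along $\psi_D$ and the vertical drops along $\psi_D$ are mutually independent, with laws $\Exp(1)$, $\Exp(1-\rho)$ and $\Exp(\rho)$ respectively.

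For $D=\emptyset$ we have $\psi_D=\phi+\dd$, and the claim is \eqref{rw}. Every other $D$ is reached by adding, one at a time, a minimal point $\xx$ of $\Upsilon\setminus D$. This replaces the piece $(\xx+\ee_2,\xx,\xx+\ee_1)$ of the path by $(\xx+\ee_2,\xx+\dd,\xx+\ee_1)$. Let $I,J$ be the old horizontal and vertical drops on this piece, and $I',J'$ the new ones. With $\Delta=I-J$, the definitions give $W_\xx=\min\{I,J\}$ and
$$(I,J)=(W_\xx+\Delta^+,\,W_\xx+\Delta^-)\,,\qquad(I',J')=(Y_\xx+\Delta^+,\,Y_\xx+\Delta^-)\,.$$
By lack of memory, $\min\{I,J\}$ is $\Exp(1)$ and independent of $\Delta$. The variable $Y_\xx$ has not been used so far. Thus $W_\xx$, $Y_\xx$ and $\Delta$ are independent of each other and of the remaining variables in the claim. Exchanging $W_\xx$ and $Y_\xx$ shows that $(I',J',W_\xx)$ has the law of $(I,J,Y_\xx)$, which proves the claim. Every finite subset of $\Upsilon$ lies in some $D$, so the first assertion follows.

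A horizontal or vertical segment in $\Upsilon$ with largest point $\vv$ lies on $\psi_D$ for $D=\{\xx\in\Upsilon:\xx<\vv\}$. Going from $\uu$ to $\uu+\yy$ along a row and then a column, we see that $h(\uu)-h(\uu+\yy)$ is a sum of $y(1)$ i.i.d.\ $\Exp(1-\rho)$ variables plus a sum of $y(2)$ i.i.d.\ $\Exp(\rho)$ variables. Chernoff's bound, applied to each sum separately, gives
$$\P\big(|h(\uu)-h(\uu+\yy)-\ell_\rho(\yy)|>\epsilon|\yy|\big)\leq4e^{-c|\yy|}\,,\qquad c=c(\epsilon,\rho)>0\,.$$
Now \eqref{lln} follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{An infinite branch and the location of the root}
By Lemma \ref{burke}, the weights \eqref{weights} generate a copy of the geodesic forest, whatever the value of $a$.

\begin{lem}\label{branch}
Let $a\in(\lambda_+^2,\lambda_-^2)$ and use the weights \eqref{weights}. Almost surely there is an up-right path $(\xx_k)_{k\geq0}$ with direction $(1,a)$ such that $Z(\xx_k)=R_a$ for all $k$.
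\end{lem}

\begin{proof}
Put $L^\circ(\uu,\xx):=L(\uu,\xx)-W_\xx$. By \eqref{weights}, the weight of a point is at most the drop across either edge leaving it. Summing along a path, we get
\begin{equation}\label{upper}
L^\circ(\uu,\xx)\leq h(\uu)-h(\xx)\qquad\mbox{for }\uu\leq\xx\mbox{ in }\Upsilon\,.
\end{equation}
Let $\xx_0:=\phi_{R_a}+\dd$, and let $\xx_{k+1}$ be whichever of $\xx_k+\ee_1$ and $\xx_k+\ee_2$ has the larger value of $h$. Then $W_{\xx_k}=h(\xx_k)-h(\xx_{k+1})$, so this path attains the bound \eqref{upper}:
\begin{equation}\label{equal}
L^\circ(\xx_0,\xx_k)=h(\xx_0)-h(\xx_k)\,.
\end{equation}
By Lemma \ref{walk}, $\phi_{R_a}$ is a concave corner. For any other concave corner $\phi_z<\xx_k$,
$$L^\circ(\phi_z+\dd,\xx_k)\leq S^a(z)-h(\xx_k)<S^a(R_a)-h(\xx_k)=L^\circ(\xx_0,\xx_k)\,.$$
Hence $Z(\xx_k)=R_a$.

It remains to find the direction. Given $\sigma\in(0,1)$, apply \eqref{lln} and \eqref{upper} to the construction with parameter $\sigma$ in place of $\rho$; neither requires a restriction on the parameter. This shows that a.s., for all $\uu\in\Upsilon$,
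\begin{equation}\label{tangent}
L^\circ(\uu,\uu+\yy)\leq\ell_\sigma(\yy)+o(|\yy|)\qquad\mbox{as }|\yy|\to\infty\,,\ \yy\geq\0\,.
\end{equation}
The event \eqref{tangent} involves only the weights, and their law does not depend on the parameter. So it also holds a.s.\ for our weights, simultaneously for all rational $\sigma$.

Let $(s,t)$ be a limit point of $(\xx_k-\xx_0)/k$, so that $s+t=1$. By \eqref{equal}, \eqref{lln} and \eqref{tangent}, we have $\ell_\rho(s,t)\leq\ell_\sigma(s,t)$ for all rational $\sigma$, and by continuity for all $\sigma\in(0,1)$. The derivative in $\sigma$ must therefore vanish at $\rho$. This reads $s/(1-\rho)^2=t/\rho^2$, or $t=as$. Thus $\xx_k/k\to(1,a)/(1+a)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{rootlaw}.}
We first record that trees do not cross: a.s., for $\xx,\yy\in\Upsilon$,
\begin{equation}\label{order}
x(1)=y(1)\ \mbox{ and }\ x(2)>y(2)\quad\Longrightarrow\quad Z(\xx)\leq Z(\yy)\,.
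\end{equation}
Every vertex of $\gamma_\phi(\xx)$ has root $\Phi(\xx)$, since otherwise we could improve the initial part of that path. If $Z(\xx)>Z(\yy)$, then $\gamma_\phi(\xx)$ starts below $\gamma_\phi(\yy)$, in a column visited by $\gamma_\phi(\yy)$, and ends above it. The first vertex of $\gamma_\phi(\xx)$ that is not strictly below $\gamma_\phi(\yy)$ lies on both paths. It would have two different roots, and this contradiction proves \eqref{order}.

Consider the decreasing sequence of cones
$$C_j:=\left\{\xx\in\Upsilon\,:\,x(1)\geq j\,,\ |x(2)/x(1)-a|\leq1/j\right\}\,,$$
and define, with values in $\ZZ\cup\{\pm\infty\}$,
$$\underline Z:=\lim_{j\to\infty}\,\inf_{\xx\in C_j}Z(\xx)\ \leq\ \overline Z:=\lim_{j\to\infty}\,\sup_{\xx\in C_j}Z(\xx)\,.$$
These are functions of the weights, so we may study their laws in any realisation of the weights.

Take $\lambda_+^2<b<a<c<\lambda_-^2$. Build the weights from $S^b$, and consider the branch given by Lemma \ref{branch}. It has direction $(1,b)$, so for large $j$ it crosses the column of every $\xx\in C_j$ at a point below $\xx$. By \eqref{order}, $\overline Z\leq R_b$ a.s. If instead we build the weights from $S^c$, the branch passes above every $\xx\in C_j$ for large $j$, and $\underline Z\geq R_c$ a.s. Hence, for every integer $k$,
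$$\P(R_b\leq k)\leq\P(\overline Z\leq k)\leq\P(\underline Z\leq k)\leq\P(R_c\leq k)\,.$$
Let $b\uparrow a$ and $c\downarrow a$. By Lemma \ref{walk}, both outer terms tend to $\P(R_a\leq k)$. So $\underline Z$ and $\overline Z$ both have the law of $R_a$. In particular they are a.s.\ finite and, being ordered, a.s.\ equal.

Since $Z$ is integer valued, it follows that a.s.\ $Z$ is constant, equal to $\overline Z$, on some cone $C_j$. Every sequence with direction $(1,a)$ eventually stays in that cone. Therefore $\phi_{\overline Z}$ is the asymptotic root, and $Z_\phi(a)=\overline Z$ has the law of $R_a$.
\qed

\begin{rem}
When the weights are built from $S^a$, Theorem \ref{rootlaw} and Lemma \ref{branch} give $Z_\phi(a)=R_a$ almost surely, and not only in law.
\end{rem}

\begin{rem}
Assumption \eqref{slope} was used in only two ways. It makes $\{\yy\in\Upsilon:\yy\leq\xx\}$ finite. It also makes the term $-\phi_z(2)-\sqrt b\,\phi_z(1)$ in \eqref{drift} at most $-\delta|z|$ for some $\delta>0$, all large $|z|$ and all $b$ near $a$. Since $|\phi_z|=|z|$, both facts hold as soon as
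$$\limsup_{z\to+\infty}\left|\frac{\phi_z(2)}{\phi_z(1)}\right|<\sqrt a<\liminf_{z\to-\infty}\left|\frac{\phi_z(2)}{\phi_z(1)}\right|\,,$$
with the values $0$ and $\infty$ allowed. The proof therefore applies under this weaker condition, which is the rarefaction condition of \cite{CaPi2} and includes substrates with finitely many corners.
\end{rem}

\end{document}
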